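# Bergman kernels on towers of quasi-projective varieties: unconditional convergence with a uniform rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Bergman kernels and normalized $L^2$ Hodge numbers converge along every tower of finite normal coverings of every smooth quasi-projective variety. No vanishing, hyperbolicity or injectivity radius hypothesis is needed. The error is $O(1/\log R)$, uniformly in the tower, where $R$ is the length of the shortest word distinguishing the covering from the top of the tower. We also remove the vanishing hypothesis from Yeung's convergence theorem for kernels on Kähler manifolds of finite volume. Finally, we show that convergence can fail for normal towers over general complex manifolds.

## 1. Introduction

Let $M$ be a connected complete Kähler manifold of complex dimension $n$, and let $\Gamma=\pi_1(M)$. For a covering $Y\to M$, let $P_Y$ be the orthogonal projection onto the $L^2$ harmonic forms. Let $B_Y^{p,q}$ be the pointwise trace of its kernel in bidegree $(p,q)$, and put $h^{p,q}(Y)=\int_YB_Y^{p,q}$. The $L^2$ harmonic $(p,0)$-forms are the $L^2$ holomorphic $p$-forms. In particular, $B_Y^{n,0}dV$ is the Bergman kernel form, which does not depend on the metric.

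A *tower* is the sequence of coverings $M_i$ given by normal subgroups $\Gamma_1\supset\Gamma_2\supset\cdots$ of $\Gamma$, of finite indices $\nu_i$. Its *top* $\widetilde M$ corresponds to $\Gamma_\infty=\bigcap\Gamma_i$, which need not be trivial. The von Neumann dimension $h^{p,q}_{(2)}(\widetilde M)$ is the integral of $B^{p,q}_{\widetilde M}$ over a fundamental domain.

We call the tower *stable* if the pulled-back kernels of $P_{M_i}$ converge to the kernel of $P_{\widetilde M}$ in $C^\infty_{\rm loc}(\widetilde M\times\widetilde M)$. It is *Bergman stable* if this holds in bidegree $(n,0)$.

### Previous results

* Yeung [Y, Theorem 1] proves convergence of $B^{p,0}_{M_i}$ and of $h^{p,0}(M_i)/\nu_i$ under the following assumptions. The volume of $M$ is finite, the top is the universal covering and has bounded geometry, and *Condition C* holds: $\widetilde M$ has nonzero $L^2$ holomorphic $p$-forms exactly for $p=n$. (Only an upper curvature bound is stated in [Y], but the proof uses bounded geometry.)
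* Chen and Fu [CF] prove Bergman stability for Riemann surfaces. They also prove it when the Kähler metric has suitable potentials with bounded gradient, both on $\widetilde M$ and near infinity in $M$.
* Yoo and Yum [YY], extending [BSW] and using Lück's theorem [L], treat all towers over *compact* Kähler manifolds. They prove Bergman stability and convergence of all normalized Hodge numbers, without a rate.
* Rates, faster than ours, are known in special situations: hyperbolic curves [CF], Kähler hyperbolic manifolds [W], and certain abelian towers [DL]. For Betti numbers of finite complexes there are general logarithmic bounds [CW, LU].
* Yau stated, attributing it to Kazhdan, that the Bergman metrics converge for towers over any complex manifold. Chen and Fu [CF, §1] note that they know of no published proof. Ohsawa's unstable example [O] is not a tower in the above sense.

### New results

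Let $M=X\setminus D$, where $X$ is a compact Kähler manifold and $D$ is a simple normal crossing divisor, possibly empty. By Hironaka's theorem, every smooth quasi-projective variety has this form.

Give $M$ a Kähler metric *of Poincaré type*. This means that it has bounded curvature and that, near each point of $X$ where $D=\{z_1\cdots z_k=0\}$, it is uniformly equivalent to
$$\sum_{j\le k}\frac{|dz_j|^2}{|z_j|^2\log^2|z_j|}+\sum_{j>k}|dz_j|^2 .$$
Such metrics always exist (see [K] and [DS, §2]). They are complete and have finite volume. For a finite covering $Y$, the number $h^{n,0}(Y)$ is the geometric genus of a smooth compactification of $Y$.

For a finite covering $Y$, not necessarily normal, let $\beta_Y^{p,q}$ be the function on $M$ obtained by averaging $B_Y^{p,q}$ over the fibres. Let $\chi_Y(\gamma)$ be the proportion of a fibre fixed by $\gamma\in\Gamma$. For the top of a tower, let $\beta^{p,q}_{\widetilde M}$ be the function on $M$ induced by $B^{p,q}_{\widetilde M}$, and let $\chi_{\widetilde M}$ be the indicator function of $\Gamma_\infty$. Fix a word length $|\cdot|$ on the finitely generated group $\Gamma$.

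**Theorem A.** *There is a constant $C$, and for every $R\ge2$ there are functions $a^{p,q}_{R,\gamma}\in L^1(M)$, such that*
$$\Big\|\beta_Y^{p,q}-\sum_{|\gamma|<R}\chi_Y(\gamma)\,a^{p,q}_{R,\gamma}\Big\|_{L^1(M)}\le\frac C{\log R}\tag{1}$$
*for every $Y$ that is a finite covering of $M$ or the top of a tower.*

*Moreover, every tower over $M$ is stable. If $R_i=\min\{|\gamma|:\gamma\in\Gamma_i\setminus\Gamma_\infty\}$ is at least $2$, then for all $p,q$,*
$$\Big|\frac{h^{p,q}(M_i)}{\nu_i}-h^{p,q}_{(2)}(\widetilde M)\Big|\le\big\|\beta^{p,q}_{M_i}-\beta^{p,q}_{\widetilde M}\big\|_{L^1(M)}\le\frac{2C}{\log R_i}.\tag{2}$$
*The same rate holds in $C^k(K)$ for compact $K\subset M$, with a constant that depends on $k$ and $K$ but not on the tower.*

Note that $R_i\to\infty$. By (1), $L^1$ convergence also holds for any finite coverings $Y_i$ with $\chi_{Y_i}\to\chi_{\widetilde M}$ pointwise, even if they are neither normal nor nested.

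To our knowledge, the convergence in this generality is new for $D\neq\emptyset$ and $n\ge2$, and the rate for arbitrary towers is new even for $D=\emptyset$. The monodromy around $D$ is arbitrary, so $\widetilde M$ may have injectivity radius zero. The theory of Cheeger and Gromov [CG], on which [Y] relies, does not apply in that case.

The next theorem removes Condition C from [Y, Theorem 1(b)] in its original setting, for all bidegrees and all tops.

**Theorem B.** *Let $M$ be a complete Kähler manifold of finite volume and bounded curvature. Every tower over $M$ whose top has positive injectivity radius is stable. In particular, $\liminf h^{p,q}(M_i)/\nu_i\ge h^{p,q}_{(2)}(\widetilde M)$.*

The opposite inequality for $q=0$ is obtained in [Y, §3.4], without Condition C, by exchanging a limit superior with an integral over a noncompact domain. We justify such an exchange only in the setting of Theorem A, and do not claim it in Theorem B.

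**Corollary C.** *In either theorem, suppose that the $L^2$ holomorphic $n$-forms on $\widetilde M$ have no common zero and separate points and tangent vectors. Then, for compact $K\subset M$ and all large $i$, those on $M_i$ have the same properties on the whole preimage of $K$.*

For compact $M$, this answers the very ampleness question in [YY, §1], where immersion is proved. For Kähler hyperbolic manifolds see [W].

**Theorem D.** *The statement of Kazhdan and Yau is false for general complex manifolds:*

1. *A domain in $\mathbb C^2$ has a tower whose top is its universal covering, such that every $M_i$ has zero Bergman kernel while $\widetilde M$ has a positive definite Bergman metric.*
2. *A domain in $\mathbb C^3$ has such a tower in which all the Bergman metrics, including that of $\widetilde M$, are positive definite, but those of the $M_i$ do not converge pointwise to that of $\widetilde M$.*

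These domains are not pseudoconvex, and their fundamental groups are infinitely generated. We do not know whether all towers over complete Kähler manifolds are Bergman stable, or whether the rate in (2) is optimal.

### Tools and conventions

The main step is Proposition 2, which gives two estimates that are uniform over all finite coverings. Its proof combines Lück's integrality argument [L], Weil's Čech–de Rham double complex, Hardy inequalities on cusps as in Zucker [Z], and Agmon's method of weights.

We use standard $L^2$ Hodge theory on complete manifolds. We also use finite propagation speed [CGT]: if $f$ is even and $\hat f$ is smooth with support in $[-s,s]$, then $f(\sqrt\Delta)$ has a smooth kernel supported within distance $s$ of the diagonal. On a quotient, this kernel is obtained by summing over the deck group.

The constants $C,c>0$ never depend on the covering. The operator $d$ always has its maximal domain. The formula $[d,h]=Z$ means that $h$ preserves this domain and that $dh+hd=Z$ on it.

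A family of bounded operators $Z$, indexed by coverings of finite degree $\nu$, is *tame* if for every $L\ge2$ one can write
$$Z=Z'+Z'',\qquad \|Z'\|\le L^C,\qquad \operatorname{rank}Z''\le C\nu/\log L .$$
Uniformly bounded families are tame. Sums and products of tame families are tame.

## 2. Local homotopies

In §§2–3, $M=X\setminus D$, and $Y\to M$ is any covering of finite degree $\nu$.

Take a coordinate polydisc in which $D=\{z_1\cdots z_k=0\}$, with $0\le k\le n$. A *model chart* is a relatively compact subset $U$ of it, defined by $|z_j|<e^{-1}$ for $j\le k$ and by restricting each remaining real coordinate to an open interval. By rescaling coordinates, every point of $X$ has arbitrarily small model charts around it. Write $Y_U$ for the preimage of $U\cap M$ in $Y$.

With $z_j=e^{\mathrm ix_j-y_j}$, the metric on $U\cap M$ is uniformly equivalent to that of a product of intervals and $k$ cusps
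$$\big(\mathbb R/2\pi\mathbb Z\times(1,\infty),\ (dx^2+dy^2)/y^2\big).$$

Choose defining sections $s_\alpha$ of the components of $D$, with smooth Hermitian norms $|s_\alpha|\le e^{-1}$. Put
$$a=\frac1{4n},\qquad w=\prod_\alpha(-\log|s_\alpha|)^a\ge1 .$$
Then $w\asymp\prod y_j^a$ in each model chart, and $|d\log w|\le C$. If $r$ denotes the distance to a base point $x_0\in M$, then
$$c\,r-C\le\log w\le Cr+C.\tag{3}$$

**Lemma 1.** *On the $L^2$ forms of $Y_U$ there are bounded operators $h_0,h_1$ of degree $-1$ and $\Pi,\Pi_0$ of degree $0$ such that*
$$[d,h_0]=1-\Pi,\qquad[d,h_1]=\Pi-\Pi_0 .$$
*The operator $\Pi_0$ is a projection onto the locally constant functions. The operators $h_0$, $wh_0w^{-1}$, $\Pi$ and $\Pi_0$ are uniformly bounded, $h_1$ is tame, and $\|w\Pi\|_{HS}^2\le C\nu$.*

*Proof.* We may use the product metric. The local monodromy consists of $k$ commuting permutation matrices. Diagonalizing them splits the complex orthogonally into $\nu$ complexes with coefficients in flat line bundles. Write the holonomies as $e^{2\pi\mathrm it_j}$, with $t_j\in(-\frac12,\frac12]$.

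The eigenvalues of a cycle of length $\mu$ are the $\mu$-th roots of unity. Hence, for each $j$ and each $\tau>0$,
$$\#\{\text{summands with }0<|t_j|\le\tau\}\le2\tau\nu.\tag{4}$$

*One cusp.* Let the holonomy be $e^{2\pi\mathrm it}$, and expand in the modes $e^{\mathrm i\xi x}$, $\xi\in t+\mathbb Z$. In each mode, the forms $u$, $\alpha_1dx+\alpha_2dy$ and $\omega\,dx\wedge dy$ have norms $\|u/y\|$, $\|(\alpha_1,\alpha_2)\|$ and $\|y\omega\|$, computed in $L^2(1,\infty)$. Let $b\in\{0,a\}$.

If $\xi\ne t$, then $|\xi|\ge\frac12$. Put $h_0=(\mathrm i\xi)^{-1}\partial_x\lrcorner$ and $\Pi=h_1=0$. Cartan's formula gives $[d,h_0]=1$. Moreover $h_0$ has norm at most $2$ and commutes with $y^b$.

For the remaining mode $\xi=t$, put
$$\kappa=|t|,\qquad\psi(y)=e^{-\kappa(y-1)},\qquad\theta(u)=\int_1^2\frac u\psi\,dy .$$
We use Hardy's inequalities in the form
$$\|y^{b-1}v\|\le C\|y^bv'\|\ \text{ if }\theta(v)=0,\qquad\Big\|y^b\!\int_y^\infty\!|\omega|\Big\|\le2\|y^{b+1}\omega\|.\tag{5}$$
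For the first, apply the usual inequality to $v-v(1)$, and note that $\theta(v)=0$ gives $|v(1)|\le\|v'\|_{L^2(1,2)}$.

Suppose $t=0$. Let $\Pi u=\theta(u)$ on functions, and $\Pi=0$ in positive degree. Let $h_0(\alpha_1dx+\alpha_2dy)$ be the primitive of $\alpha_2$ killed by $\theta$, and let $h_0(\omega\,dx\wedge dy)=(\int_y^\infty\omega)\,dx$. Then $[d,h_0]=1-\Pi$, because $\alpha_1,\,y\alpha_1'\in L^2$ implies $\alpha_1(\infty)=0$. By (5), $y^bh_0y^{-b}$ is bounded.

Suppose $t\ne0$. The Lie derivative along $V=\partial_y+\mathrm i\operatorname{sgn}(t)\partial_x$ acts on coefficients as $\partial_y-\kappa$. It is inverted by
$$Gf(y)=-\int_y^\infty e^{-\kappa(s-y)}f(s)\,ds .$$
Thus $h=V\lrcorner\,G$ satisfies $[d,h]=1$. On $2$-forms, $y^bhy^{-b}$ is uniformly bounded by (5).

For a $1$-form $\alpha$, put $f=V\lrcorner\,\alpha$ and $u=h\alpha=Gf$. We have $\|y^{\pm b}\psi\|\le C\kappa^{\mp b-1/2}$. Young's inequality and the Cauchy–Schwarz inequality give
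$$\kappa\|y^bu\|\le\|y^bf\|,\qquad|\theta(u)|\le C\int_1^\infty\psi|f|\le C\kappa^{b-1/2}\|y^bf\|.\tag{6}$$
Define $h_1\alpha=\theta(u)\psi$ on $1$-forms, and $h_1=0$ in the other degrees. Put $h_0=h-h_1$ and $\Pi=[d,h_1]$.

The function $v=h_0\alpha$ satisfies $\theta(v)=0$ and $v'=f+\kappa u+\kappa\theta(u)\psi$. By (5) and (6), $\|y^{b-1}v\|\le C\|y^bf\|$. The operator $\Pi$ sends a function $u$ to $\theta(u)\psi$, sends a $1$-form $\alpha$ to $\theta(h\alpha)\psi\,(\mathrm it\,dx-\kappa\,dy)$, and kills $2$-forms.

Summing over the modes, we obtain for every $t$
$$\|y^bh_0y^{-b}\|+\|y^b\Pi y^{-b}\|\le C,\qquad\operatorname{rank}\Pi\le2 .$$
For $t=0$ we have $\|y^a\Pi\|\le C$. For $t\neq0$ we have
$$\|y^a\Pi\|\le C|t|^{-a},\qquad\operatorname{rank}h_1=1,\qquad\|h_1\|\le C|t|^{-1/2}.$$

*Products.* On an interval, let $\Pi$ be the mean value of a function, and let $h_0$ be the primitive with mean zero.

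A homotopy formula on one factor remains valid on the product, with the usual graded signs. Indeed, pairing a form in the maximal domain with a test form in the other variables gives a form in the maximal domain of that factor. The formula therefore holds against products of test forms, and these span a dense subspace of the test forms.

Using superscripts for the factors, put
$$\Pi=\prod_j\Pi^{(j)},\qquad h_0=\sum_j\Pi^{(1)}\cdots\Pi^{(j-1)}h_0^{(j)} .$$
Then $[d,h_0]=1-\Pi$, and the uniform bounds follow. On each summand,
$$\|w\Pi\|_{HS}^2\le C\prod_{t_j\ne0}|t_j|^{-2a}\le C\Big(1+\sum_{t_j\ne0}|t_j|^{-1/2}\Big).$$
By (4), the sum over all summands is at most $C\nu$.

On a summand with all $t_j=0$, put $\Pi_0=\Pi$ and $h_1=0$. On any other summand, choose $j$ with $t_j\ne0$, and put $\Pi_0=0$ and $h_1=h_1^{(j)}\prod_{l\ne j}\Pi^{(l)}$. By (4), the summands with $|t_j|\le1/L$ contribute rank at most $C\nu/L$ to $h_1$. On the others, $\|h_1\|\le CL^{1/2}$. Hence $h_1$ is tame. ∎

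## 3. Two uniform estimates

**Proposition 2.** *There are $\varepsilon>0$ and $\lambda_0\in(0,1)$ such that every covering $Y$ of finite degree $\nu$ satisfies:*

(i) $\|e^{\varepsilon r}P_Y\|^2_{HS}\le C\nu$*, and in particular* $\operatorname{rank}P_Y\le C\nu$*;*

(ii) $\operatorname{rank}\mathbf 1_{(0,\lambda]}(\Delta_Y)\le C\nu/|\log\lambda|$ *for* $0<\lambda\le\lambda_0$.

*Proof.* Put $m=2n+1$.

**Step 1: a double complex.** We construct a finite open cover $\{V_j\}$ of $X$. For each nonempty index set $I$ with $V_I=\bigcap_{j\in I}V_j\ne\emptyset$, we also construct a model chart $U_I$, in such a way that
$$V_I\subset U_I,\qquad U_{I'}\subset U_I\ \text{ if }I\subset I'.\tag{7}$$

Fix a distance on $X$. Choose successively finite covers $\mathcal U_1,\dots,\mathcal U_m$ by model charts, and numbers $\eta_1>\dots>\eta_m>0$, with two properties. Every ball of radius $\eta_s$ lies in a member of $\mathcal U_s$, and the members of $\mathcal U_{s+1}$ have diameter less than $\eta_s/2$.

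Since $X$ has real dimension $2n$, it has a finite open cover $\{V_j\}$ of multiplicity at most $m$ by sets of diameter less than $\eta_m/2$. For $|I|=s$, let $U_I\in\mathcal U_s$ contain the ball of radius $\eta_s$ about a point of $V_I$. Then (7) holds.

Form the alternating double complex
$$\mathcal A^{s,q}=\bigoplus_{|I|=s+1}L^2\Omega^q(Y_{U_I}),\qquad\mathcal D=\delta+(-1)^sd,$$
where $\delta$ is the Čech differential given by restriction. Restriction to the charts $U_{\{j\}}$ defines a chain map $\iota:L^2\Omega(Y)\to\mathcal A$.

Take a smooth partition of unity $\phi_j$ on $X$ subordinate to $\{V_j\}$, and define
$$W\alpha=\sum_s\sum_{j_0,\dots,j_s}\phi_{j_0}\,d\phi_{j_1}\wedge\dots\wedge d\phi_{j_s}\wedge\alpha_{j_0\dots j_s}.$$
The identities $\sum\phi_j=1$ and $\sum d\phi_j=0$ give $dW=W\mathcal D$ and $W\iota=1$. Smooth forms on $X$ are bounded in the Poincaré metric. Hence $\iota$, $\delta$ and $W$ are uniformly bounded. All three commute with multiplication by $w$.

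Let the operators of Lemma 1 act on $\mathcal A$ componentwise, with the sign $(-1)^s$ attached to $h_0$ and $h_1$.

**Step 2: proof of (i).** Consider the chain map
$$T=1-[\mathcal D,h_0]=\Pi-N,\qquad N=\delta h_0+h_0\delta .$$
The operator $N$ lowers $q$, so $N^m=0$. Therefore
$$T^m=\sum_{l<m}(-N)^l\,\Pi\,T^{m-1-l},\qquad1-T^m=\Big[\mathcal D,\ h_0\sum_{l<m}T^l\Big].$$
Both $T$ and $wNw^{-1}$ are uniformly bounded. So $\|wT^m\|_{HS}^2\le C\nu$ by Lemma 1. Composing with $W$ and $\iota$ gives operators $H,S$ on $Y$ with
$$1=[d,H]+S,\qquad\|H\|\le C,\qquad\|wS\|_{HS}^2\le C\nu .$$

Let $\varphi=\min(w^\tau,L)$, with $0<\tau\le1$ and $L\ge 1$. Let $u$ be an $L^2$ harmonic form, and put $v=\varphi u$. Since $du=d^*u=0$, we have $\|dv\|+\|d^*v\|\le C\tau\|v\|$. Thus
$$\|v\|^2=\langle Hv,d^*v\rangle+\langle Hdv,v\rangle+\langle v,S^*v\rangle\le C\tau\|v\|^2+\|v\|\,\|S^*v\| .$$
Fix $\tau$ with $C\tau\le\frac12$. Then $\|\varphi u\|\le2\|S^*\varphi u\|$. Summing squares over an orthonormal basis of harmonic forms gives
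$$\|\varphi P_Y\|_{HS}^2\le4\|\varphi S\|_{HS}^2\le4\|wS\|_{HS}^2\le C\nu .$$
Letting $L\to\infty$ and using (3) proves (i).

**Step 3: there is a tame operator $J$ with $dJd=d$.** Put $h=h_0+h_1$ and
$$T_0=1-[\mathcal D,h]=\Pi_0-(\delta h+h\delta).$$
This chain map is tame. It lowers $q$ when $q>0$, and it equals $\Pi_0$ when $q=0$. So $T_0^m$ maps into the subcomplex $\mathcal C\subset\mathcal A^{\bullet,0}$ of locally constant functions. Also $1-T_0^m=[\mathcal D,\mathcal G]$, where $\mathcal G=h\sum_{l<m}T_0^l$ is tame.

Evaluate on one fibre over each $U_I\cap M$. This identifies $\mathcal C$, up to a uniform equivalence of norms, with the subspace of $\bigoplus_I\mathbb C^\nu$ fixed by the local monodromies. That subspace is $\ker\Theta$, where $\Theta$ is built from the matrices $1-\sigma$, with $\sigma$ running over the local monodromy generators. The map $\delta$ is the restriction of a matrix $\hat\delta$ whose nonzero blocks are permutation matrices up to sign.

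Thus $\Lambda=\binom{\hat\delta}{\Theta}$ is an integer matrix with at most $C\nu$ columns and norm at most $C$. We apply Lück's argument. The product of the nonzero eigenvalues of $\Lambda^*\Lambda$ is a positive integer. If $\Lambda$ has $k$ singular values in $(0,1/L)$, then $1\le L^{-2k}C^{C\nu}$, so $k\le C\nu/\log L$. Hence the Moore–Penrose inverse $\Lambda^+$ is tame.

For $z\in\mathcal C$, let $\delta^+z$ be the Euclidean orthogonal projection of $\Lambda^+\binom z0$ onto $\mathcal C$. Then $\delta^+$ is tame. Since $\ker\Lambda=\ker(\delta|_{\mathcal C})$, we have $\delta\delta^+\delta=\delta$ on $\mathcal C$. Consequently
$$\mathcal D(\mathcal G+\delta^+T_0^m)\mathcal D=(1-T_0^m)\mathcal D+\delta\delta^+\delta\, T_0^m=\mathcal D .$$
So $J=W(\mathcal G+\delta^+T_0^m)\iota$ is tame and satisfies $dJd=d$. Taking $L$ to be a small fixed power of $1/\lambda$, we get, for $\lambda\le\lambda_0$,
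$$J=J'+J'',\qquad\|J'\|\le\lambda^{-1/4},\qquad\operatorname{rank}J''\le C\nu/|\log\lambda| .\tag{8}$$

**Step 4: proof of (ii).** Let $E$ be the range of $\mathbf 1_{(0,\lambda]}(\Delta)$, and put $E'=E\cap(\ker d)^\perp$. The Hodge decomposition gives $E=E'\oplus *E'$.

Suppose $u\in E'$ and $J''du=0$. The form $u-Jdu$ is closed, hence orthogonal to $u$. Since $\|du\|\le\sqrt\lambda\|u\|$,
$$\|u\|^2=\langle J'du,u\rangle\le\lambda^{1/4}\|u\|^2 .$$
So $u=0$. Therefore $\dim E\le2\operatorname{rank}J''$. ∎

## 4. A criterion for stability

Consider a tower over any complete Kähler manifold. For a compactly supported $L^2$ form $u$ on $\widetilde M$, let $u_i$ be its push-forward to $M_i$. Let $\mu_{i,u}$ be the spectral measure of $u_i$ for $\Delta$.

Call $u$ *elementary* if $\|u\|=1$ and its support injects into $M$. In that case the $\nu_i$ deck translates of $u_i$ are orthonormal and have the same spectral measure. If $\mathcal E_i$ is the projection onto their span, then
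$$\mu_{i,u}((0,\lambda])=\nu_i^{-1}\operatorname{tr}\big(\mathcal E_i\mathbf 1_{(0,\lambda]}(\Delta)\big).\tag{9}$$

**Lemma 3.** *If $\lim_{\lambda\to0}\limsup_i\mu_{i,u}((0,\lambda])=0$ for every elementary $u$, then the tower is stable.*

*Proof.* By the triangle inequality, the hypothesis extends to every compactly supported $u$. Let $\mu_u$ be the spectral measure of $u$ on $\widetilde M$.

Each compact subset of $\widetilde M$ injects into $M_i$ for large $i$. So, by finite propagation speed, for every even $f$ with $\hat f\in C_c^\infty$ we eventually have
$$\langle f(\sqrt\Delta)u_i,u_i\rangle=\langle f(\sqrt\Delta)u,u\rangle .$$
The total masses eventually agree as well. Thus $\mu_{i,u}\to\mu_u$ weakly, and the hypothesis gives $\mu_{i,u}(\{0\})\to\mu_u(\{0\})$.

By polarization, the kernels converge as distributions. They are harmonic in each variable and represent operators of norm at most $1$. Interior elliptic estimates therefore bound them locally in every $C^k$, so the convergence is smooth. ∎

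## 5. Proof of Theorem A

Stability follows from Proposition 2(ii), (9) and Lemma 3. To prove (1), we approximate $P=P_Y$ in trace norm by an operator that involves only short words. First let $Y$ have finite degree $\nu$.

**The approximation.** Let $f$ be the square of the Fourier transform of an even smooth probability density supported in $[-\frac12,\frac12]$. Then
$$f(0)=1,\qquad0\le f(s)\le1-c\min(s^2,1),$$
and $F=f(\sqrt\Delta)$ has propagation at most $1$. For large $\ell$, let $\mathbf 1_\ell$ be the indicator function of the preimage of $\{r\le\ell\}$. Put $A=\mathbf 1_\ell F\mathbf 1_\ell$, so that $0\le A\le1$.

We claim that
$$\operatorname{tr}A\le C\nu e^{C\ell}.\tag{10}$$
Since the curvature is bounded, the Weitzenböck formula and Kato's inequality bound the heat kernel on forms by $e^{Ct}$ times the scalar heat kernel of $Y$. The latter is at most the scalar heat kernel $p_t$ of $M$. The Li–Yau estimate [LY] and Bishop–Gromov comparison give
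$$p_t(x,x)\le\frac{Ce^{Ct}}{\operatorname{vol}B(x,\sqrt t)}\le Ct^{-n}e^{Ct+Cr(x)} .$$
For a large constant $C_0$,
$$F\le C(C_0+\Delta)^{-n-1}=\frac C{n!}\int_0^\infty t^ne^{-C_0t}e^{-t\Delta}\,dt .$$
Integrating the diagonal bound proves (10).

Now set
$$k=\lceil e^{\varepsilon\ell/2}\rceil,\qquad\lambda=e^{-\varepsilon\ell/4},\qquad Q=A^k .$$
By the min–max principle, $A$ has at most $\operatorname{rank}\mathbf 1_{[0,\lambda]}(\Delta)$ eigenvalues greater than $1-c\lambda$. Proposition 2(ii) and (10) give
$$\operatorname{tr}Q\le\operatorname{tr}P+\frac{C\nu}{|\log\lambda|}+(1-c\lambda)^{k-1}C\nu e^{C\ell}\le\operatorname{tr}P+\frac{C\nu}\ell .\tag{11}$$

Since $FP=P$, we have $(1-A)P=(1+\mathbf 1_\ell F)(1-\mathbf 1_\ell)P$. By Proposition 2(i), its Hilbert–Schmidt norm is at most $C\sqrt\nu\,e^{-\varepsilon\ell}$. Hence
$$\|(1-Q)P\|_{\rm tr}\le k\,\|(1-A)P\|_{HS}\,\|P\|_{HS}\le C\nu e^{-\varepsilon\ell/2}.\tag{12}$$

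With $P^\perp=1-P$, write
$$Q-P=P^\perp QP^\perp-(1-Q)P-P(1-Q)P^\perp .$$
The first term is positive, and its trace is $\operatorname{tr}Q-\operatorname{tr}P+\operatorname{tr}((1-Q)P)$. So (11) and (12) yield
$$\|Q-P\|_{\rm tr}\le C\nu/\ell .\tag{13}$$

**Dependence on the covering.** Let $\mathcal F$ be the open Dirichlet domain centred at a lift $\hat x_0$ of $x_0$ in the universal covering. Identify
$$L^2\Omega(Y)=\mathcal K\otimes\mathbb C^\nu,\qquad\mathcal K=L^2\Omega(\mathcal F)=L^2\Omega(M).$$
Let $\sigma$ be the permutation representation of $\Gamma$ defined by $Y$. Then $A=\sum_\gamma A_\gamma\otimes\sigma(\gamma)$. Here $A_\gamma$ has kernel $\mathbf 1_\ell(x)\hat F(x,\gamma x')\mathbf 1_\ell(x')$, where $\hat F$ is the kernel of $f(\sqrt\Delta)$ on the universal covering. The operators $A_\gamma$ are Hilbert–Schmidt and independent of $Y$. They vanish unless $\operatorname{dist}(\hat x_0,\gamma\hat x_0)\le2\ell+1$.

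Such a $\gamma$ has word length at most $Ce^{C\ell}$. To see this, take a smooth metric $g_0$ on the real oriented blow-up of $X$ along $D$, which is a compact manifold with corners whose interior is $M$. In a model chart, $g_0$ is at most $C\max(1,y_1,y_2,\dots)^2$ times the Poincaré metric. By (3), a loop at $x_0$ of length at most $2\ell+1$ has $g_0$-length at most $Ce^{C\ell}$. The Švarc–Milnor lemma gives the bound.

Since $k\ge2$, it follows that for some constant $C_1$ and all large $\ell$,
$$Q=\sum_{|\gamma|<e^{C_1\ell}}Q_\gamma\otimes\sigma(\gamma),$$
where the $Q_\gamma$ are of trace class and independent of $Y$.

For an operator $Z=(Z_{jl})$ on $\mathcal K\otimes\mathbb C^\nu$, put $\overline Z=\nu^{-1}\sum_jZ_{jj}$. Then $\|\overline Z\|_{\rm tr}\le\nu^{-1}\|Z\|_{\rm tr}$. Taking $\ell=(\log R)/C_1$ in (13) gives
$$\Big\|\overline P_Y-\sum_{|\gamma|<R}\chi_Y(\gamma)Q_\gamma\Big\|_{\rm tr}\le\frac C{\log R}.\tag{14}$$
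For bounded $R$ we may take $Q_\gamma=0$, since $\|\overline P_Y\|_{\rm tr}\le C$.

For a finite normal covering, $\overline P_Y$ is the compression of $P_Y$ to one sheet. Define $\overline P_{\widetilde M}$ in the same way. By stability, $\overline P_{M_i}\to\overline P_{\widetilde M}$ weakly. The trace norm is weakly lower semicontinuous, and $\chi_{M_i}\to\chi_{\widetilde M}$. Hence (14) holds for $Y=\widetilde M$ too.

**Conclusion.** A trace class operator $Z$ on $\mathcal K$ has densities $z^{p,q}\in L^1(M)$, defined by
$$\operatorname{tr}(Z\varphi\,\mathrm{pr}_{p,q})=\int_M\varphi\, z^{p,q}\qquad(\varphi\in L^\infty(M)).$$
They satisfy $\|z^{p,q}\|_{L^1}\le\|Z\|_{\rm tr}$. The densities of $\overline P_Y$ are the functions $\beta^{p,q}_Y$. Let $a^{p,q}_{R,\gamma}$ be those of $Q_\gamma$. Then (14) gives (1). Since $\chi_{M_i}(\gamma)=\chi_{\widetilde M}(\gamma)$ for $|\gamma|<R_i$, we obtain (2).

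Finally, the kernel of $\overline P_{M_i}-\overline P_{\widetilde M}$ on $\mathcal F\times\mathcal F$ is harmonic in each variable. By (14), its $L^2$ norm is at most $C/\log R_i$. Elliptic estimates give the $C^k$ bound near $x_0$, and finitely many choices of $x_0$ cover any compact set. ∎

## 6. Proofs of Theorem B and Corollary C

**Proof of Theorem B.** Fix a compact set $K\subset M$. We first show that, for all large $i$, there is an operator $J$ on $M_i$ such that
$$dJdv=dv\quad\text{for all }v\in\operatorname{dom}d\text{ supported over }K,\tag{15}$$
and such that (8) holds with constants independent of $K$ and $i$.

Let $\Omega$ and $\Omega^+$ be the preimages in $M_i$ of $K$ and of its closed $1$-neighbourhood. There is $r_0\in(0,\frac12)$, independent of $K$, such that for large $i$ the exponential map at every point of $\Omega^+$ is $2$-bi-Lipschitz on the ball of radius $r_0$. This follows from the bounded geometry of $\widetilde M$, normality, and the fact that compact subsets of $\widetilde M$ eventually inject into $M_i$.

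Take a maximal $\eta$-separated set $\{x_j\}$ in $\Omega^+$, and put $V_j=B(x_j,2\eta)$. For $\eta\ll r_0$, the multiplicity of this family is at most a number $m_0$ depending only on $n$. If $V_I\ne\emptyset$, let $U_I$ be the cube of half-side $(10n)^{m_0+1-|I|}\eta$ in normal coordinates at $x_{\min I}$. Fix $\eta$, depending only on $n$ and $r_0$, so small that each cube lies within distance $r_0/10$ of its centre.

Then (7) holds, and each $U_I$ meets at most $C$ of the others. The number of sets $I$ is at most $C\operatorname{vol}(M_i)\le C\nu_i$. This is where finite volume is used. Choose smooth functions $\phi_j$ supported in $V_j$, with $|\phi_j|+|d\phi_j|\le C$ and $\sum\phi_j=1$ on $\Omega^+$.

Form the double complex of $L^2$ forms on the $U_I$. Restrict to the subcomplex indexed by those $I$ that contain some $j$ with $U_{\{j\}}\cap\Omega\ne\emptyset$. For these $I$ we have $V_I\subset\Omega^+$, so $W$ is a chain map on the subcomplex. The map $\iota$ sends forms supported in $\Omega$ into the subcomplex, and $W\iota=1$ on such forms.

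On each cube, the interval case of Lemma 1 gives uniformly bounded operators with $[d,h]=1-\Pi_0$. The complex $\mathcal C$ of constants has dimension at most $C\nu_i$, and its differential is an integer matrix of norm at most $C$. Step 3 of Proposition 2 therefore applies unchanged, and gives (15) and (8).

Now fix an elementary form $u_0$, supported over a compact set $K_0\subset M$, and fix $\lambda\le\lambda_0$. By completeness, there is a compactly supported Lipschitz function $\varphi:M\to[0,1]$ with $\varphi=1$ on $K_0$ and $|d\varphi|\le\sqrt\lambda$. Apply the construction to $K=\operatorname{supp}\varphi$.

Define $E'$ on $M_i$ as in Step 4. The forms $u\in E'$ with $J''d(\varphi u)=0$ make up a closed subspace of codimension at most $C\nu_i/|\log\lambda|$. For such $u$, the form $\varphi u-Jd(\varphi u)$ is closed, so
$$\langle\varphi u,u\rangle=\langle J'd(\varphi u),u\rangle\le2\lambda^{1/4}\|u\|^2 .$$
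The range of $\mathcal E_i$ consists of forms supported over $K_0$. Hence both $\|\mathcal E_iu\|^2$ and $\|\mathcal E_i{*u}\|^2$ are at most $2\lambda^{1/4}\|u\|^2$. Since $\mathcal E_i$ has rank $\nu_i$ and $E=E'\oplus*E'$, formula (9) gives
$$\limsup_i\mu_{i,u_0}((0,\lambda])\le4\lambda^{1/4}+C/|\log\lambda| .$$
Lemma 3 proves stability. Fatou's lemma gives the stated inequality. ∎

**Proof of Corollary C.** Let $K_i(x,y)$ be the Bergman kernel of $M_i$, pulled back to $\widetilde M$. Put
$$\Phi_i(x,y)=\frac{|K_i(x,y)|^2}{K_i(x,x)K_i(y,y)}\le1 .$$
Equality holds exactly when the forms on $M_i$ do not separate $x$ and $y$.

By stability, $\Phi_i$ is eventually defined on each compact set, and it converges in $C^2$ to the corresponding function for $\widetilde M$. The limit is less than $1$ off the diagonal, and its Hessian transverse to the diagonal is negative definite. So on each compact subset of $\widetilde M$, the forms on $M_i$ eventually define an injective immersion.

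Choose a compact set $K'\subset\widetilde M$ that maps onto $K$. There is $L$ such that, for every $x\in K'$, more than $\frac34$ of the squared norm of the reproducing form of $\widetilde M$ at $x$ lies in $B(x,L)$. By stability and normality, for large $i$ the same holds on $M_i$ at every point over $K$.

Two points over $K$ that are not separated have proportional reproducing forms, so their distance is at most $2L$. After a deck transformation, both lift to the closed $2L$-neighbourhood of $K'$. Injectivity on this compact set shows that they coincide. ∎

## 7. Proof of Theorem D

Let $\Sigma=\mathbb C\setminus\mathbb Z[\mathrm i]$, and put $\rho(z)=e^{\sqrt{|z|}}$.

**The tower.** Let $\Sigma^{(i)}$ be $\mathbb C$ minus the lattice points of modulus less than $i$. Let $\Gamma_i\subset\pi_1(\Sigma)$ be the preimage of the intersection of all subgroups of index at most $i$ in the finitely generated free group $\pi_1(\Sigma^{(i)})$. The $\Gamma_i$ are nested, normal and of finite index.

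Every loop in $\Sigma$ lies in some $\Sigma\cap\{|z|<i\}$, and the inclusion of this set in $\Sigma^{(i)}$ is a homotopy equivalence. Since free groups are residually finite, $\bigcap\Gamma_i=1$.

The corresponding covering $\Sigma_i$ is a compact Riemann surface minus the preimage of $\mathbb Z[\mathrm i]\cup\{\infty\}$. For a holomorphic $1$-form $\alpha$ on $\Sigma_i$ and any $s>0$,
$$\int_{\Sigma_i}\rho^s|\alpha|^2<\infty\quad\Longrightarrow\quad\alpha=0.\tag{16}$$
Indeed, $\alpha$ is then $L^2$. So it extends across the isolated punctures, and then across the points over $\infty$. At those points the weight forces it to vanish to infinite order.

**The top.** Let $\varpi:\mathbb D\to\Sigma$ be the universal covering. The hyperbolic density of $\Sigma$ is periodic and tends to infinity at the punctures, so it has a positive lower bound. Hence
$$|\varpi'(\zeta)|\le\frac C{1-|\zeta|},\qquad|\varpi(\zeta)|\le C\log\frac2{1-|\zeta|}.$$
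It follows that
$$\int_{\mathbb D}\rho(\varpi(\zeta))^s\,dA(\zeta)<\infty\quad\text{for every }s.\tag{17}$$

**Part 1.** Let
$$M=\{(z,u)\in\Sigma\times\mathbb C:|u|<\rho(z)\}.$$
It deformation retracts onto $\Sigma$, so the $\Gamma_i$ define a tower over $M$. A holomorphic $2$-form on $M_i$ expands as $\sum_{j\ge0}\alpha_j\wedge u^jdu$. Its squared norm is a constant times $\sum_j(j+1)^{-1}\int\rho^{2j+2}|\alpha_j|^2$. By (16), the Bergman space of $M_i$ is zero.

The universal covering is the domain $\{(\zeta,u)\in\mathbb D\times\mathbb C:|u|<\rho(\varpi(\zeta))\}$. By (17), every polynomial is $L^2$ on it. So its Bergman metric is positive definite.

**Part 2.** Let $M\subset\Sigma\times\mathbb C^2$ be the domain whose fibre over $z$ is
$$\{|u|<1,\ |v|<1\}\ \cup\ \{|u|<\rho(z),\ |v|<\rho(z)^{-2}\}.$$
Use the subgroups $\Gamma_i$ with $i\ge4$. The monomials $u^jv^l$ are orthogonal on each fibre. For fixed $j,l$, the squared norm of $u^jv^l$ is comparable to $1+\rho^{2j-4l-2}$. This is bounded for the monomials $1$, $u$ and $v$.

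For $i\ge4$, the surface $\Sigma_i$ maps by a local biholomorphism into the smooth plane quartic $y^4=z^3-z$. So its $L^2$ holomorphic $1$-forms generate $1$-jets. Multiplying them by $1,u,v$ shows that the Bergman metric of $M_i$ is positive definite. By (17), all polynomials in $\zeta,u,v$ are $L^2$ on $\widetilde M$, so its Bergman metric is positive definite too.

Restrict the Bergman kernels to the disc $\{\zeta=v=0,\ |u|<1\}$. By (16), the terms $u^j$ with $j\ge2$ do not occur on $M_i$. Its kernel on this disc is therefore a constant times $1+c_i|u|^2$. The kernel of $\widetilde M$ is $\sum_{j\ge0}C_j|u|^{2j}$, with every $C_j>0$.

Suppose the metrics converged pointwise. Evaluating at $u=0$ shows that $c_i$ tends to a finite limit $c$. Then
$$\log\sum_jC_j|u|^{2j}-\log(1+c|u|^2)$$
is harmonic and radial on the disc, hence constant. This contradicts $C_2>0$. ∎
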